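\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\PXM}{\mathsf{PXMod}}
\newcommand{\XM}{\mathsf{XMod}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Cech}{\check{C}}
\newcommand{\set}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ner}{Ner}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Path}{Path}

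\begin{document}

\title[Higher Hopf formulae for homotopy]{Higher Hopf formulae for homotopy\\ via precrossed modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the Barr--Beck homology of a precrossed module, with coefficients in the reflector onto crossed modules, as the higher homotopy of an explicit space. After inverting the homology equivalences, precrossed modules become equivalent to pointed connected homotopy types. It follows that the homotopy groups of every connected space, from the third one onwards, are given by higher Hopf formulae. We also prove that the tower of higher Galois groupoids of a precrossed module is the Postnikov tower of its space. Among the examples are the homotopy groups of spheres and the algebraic $K$-groups of rings. In the opposite direction, we show that the homology of a finite precrossed module is finite, and determine the primes which divide it in infinitely many degrees.
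\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The fundamental group of a space is a Galois group, and it is natural to ask whether the higher homotopy groups have a similar description. Brown and Janelidze reached dimension two by means of second order coverings of simplicial sets~\cite{BJ}. For \emph{homology} there is an answer in all dimensions. Starting from Janelidze's double central extensions~\cite{Jan}, Everaert, Gran and Van der Linden~\cite{EGV} built an infinite tower of Galois structures on any Birkhoff subcategory of a semi-abelian category. From it they obtained Hopf formulae for the derived functors of the reflector, extending those of Brown and Ellis~\cite{BE} and of Donadze, Inassaridze and Porter~\cite{DIP}.

The purpose of this article is to show that one of these towers already contains the homotopy groups and the Postnikov sections of all connected spaces. It is the tower of precrossed modules vs.\ crossed modules. The last theorem of~\cite{EGV} expresses the corresponding homology groups $H_nX$ in terms of Peiffer commutators, but does not say what they measure.

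A small case suggests the answer. The precrossed module $\Z\to 1$ is covered by the projective one $F\to\Z$, where $F$ is free on elements $z_i$ $(i\in\Z)$ which are shifted by the action and are all sent to the generator. With $K$ the kernel of $F\to\Z$, the Hopf formula gives
\[
H_2(\Z\to 1)\cong\frac{\langle F,F\rangle\cap K}{\langle K,F\rangle}\cong\Z ,
\]
a generator being the Peiffer element $\langle z_0,z_0\rangle$. This is the group $\pi_3S^2$, and in fact
\[
H_n(\Z\to 1)\cong\pi_{n+1}S^2\qquad\text{for all $n\geq2$.}
\]

In general, we attach to a precrossed module $X$ a space $\Sp X$, glued from two Eilenberg--Mac Lane spaces, and prove that $H_nX\cong\pi_{n+1}\Sp X$ for $n\geq 2$ (Theorem~\ref{Thm-Comparison}). Crossed modules account for the homotopy $2$-types only~\cite{MW}. By contrast, the functor $\Sp$ is an equivalence between the homotopy theory of precrossed modules, in which one inverts the maps that preserve homology, and that of \emph{all} pointed connected spaces (Theorem~\ref{Thm-Equivalence}). So for any such space $Z$ and any $n\geq1$,
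\[
\pi_{n+2}Z\cong\frac{\langle F,F\rangle\cap K_1\cap\dots\cap K_n}{\prod_{S\subseteq\{1,\dots,n\}}\bigl\langle\bigcap_{i\in S}K_i,\ \bigcap_{i\notin S}K_i\bigr\rangle},
\]
where $F$ and the $K_i$ come from an arbitrary $n$-fold presentation of a single precrossed module, which depends on $Z$ but not on $n$. The $k$-invariants are recovered as well: the Galois groupoid of the presentation has the $(n+2)$-nd Postnikov section of $Z$ for its classifying space (Theorem~\ref{Thm-Postnikov}). These results are structural, and do not by themselves evaluate new homotopy groups. They do let topology answer algebraic questions, as we illustrate for finite precrossed modules in Theorem~\ref{Thm-Finite}.

Descriptions of homotopy groups as intersections modulo commutators are due to Brown and Loday~\cite{BL}, to Wu~\cite{Wu} for the $2$-sphere and for suspended classifying spaces, and to Ellis and Mikhailov~\cite{EM} for certain homotopy colimits. Mikhailov and Wu~\cite{MiWu} describe homotopy groups of spheres and of other finite complexes as centres of groups. What we add is that homotopy groups are the derived functors of one Birkhoff reflector, so that the entire theory of higher central extensions applies to them. Homology of precrossed modules has been studied with a fixed acting group~\cite{CE,IK,CDGM} and with abelianization as coefficient functor~\cite{ALG}; both theories differ from the present one. Up to homotopy, the space $\Sp X$ occurs in the work of Mostovoy~\cite{Mos}, who relates its ordinary homology to rack homology.

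Our realization of all homotopy types rests on the theorem of Kan and Thurston~\cite{KT}. It should be compared with their models by groups with a perfect normal subgroup (see also~\cite{BDH}), from which the homotopy groups are retrieved through the plus construction. Loday~\cite{Lod} showed that $n$-fold groupoids in groups model $(n+1)$-types, and our treatment of Postnikov sections follows ideas of his and of Porter~\cite{Por}. The top homotopy group of a higher Galois groupoid was identified with homology in~\cite{DIP} for groups, and by Afsa and Van der Linden~\cite{AV} for semi-abelian varieties. Proposition~\ref{Prop-Truncation} determines its whole homotopy type.

The final section treats spheres, $2$-complexes, homotopy pushouts, algebraic $K$-theory and the stable stems.

\section{Precrossed modules and their homology}\label{Sec-Homology}

We begin by fixing notation and stating the results of~\cite{EGV} on which we rely. Their numbering is that of the arXiv version.

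A \emph{space} is a simplicial set, and $|\cdot|$ denotes the diagonal of a multisimplicial object. A map which is a weak equivalence in one simplicial direction, for all values of the other indices, induces a weak equivalence of diagonals. We write $BG$ for the nerve of a group $G$. A simplicial group is \emph{homotopy discrete} when its $\pi_j$ is trivial for all $j\geq1$.

\subsection{Homology and higher presentations}\label{Subsec-General}
Let $\Ac$ be a variety of $\Omega$-groups and $I$ the reflector onto a subvariety. Write $PX$ for the free object on the underlying set of $X$, and $\PP X=(P^{k+1}X)_{k\geq0}$ for the comonadic resolution of $X$. The \emph{homology} of $X$ is
\[
H_nX=\pi_{n-1}(I\PP X),\qquad n\geq1.
\]
Three standard facts will be used (see~\cite{BB,EGV}). The augmentation $\PP X\to X$ is a weak equivalence of the underlying simplicial groups. If $X$ is projective, then $I\PP X$ is homotopy discrete. Finally $I$, being a left adjoint, commutes with $\pi_0$; in particular $H_1X=IX$.

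Put $\set n=\{1,\dots,n\}$. An \emph{$n$-cube} $f$ is a functor $S\mapsto f_S$ on the subsets of $\set n$. We also regard it as a morphism $f\colon f'\to f''$ of $(n-1)$-cubes, where $f'_S=f_S$ and $f''_S=f_{S\cup\{n\}}$. Every object is a \emph{$0$-extension}, and the \emph{$1$-extensions} are the surjections. For $n\geq2$, an $n$-cube, seen as a square of $(n-2)$-cubes, is an \emph{$n$-extension} when its four sides and the comparison map to the pullback are $(n-1)$-extensions. We need the following properties.
\begin{enumerate}
\item[(E1)] An $n$-extension $f\colon f'\to f''$ is surjective at each vertex, and $f'$, $f''$ and $\Ker f$ are $(n-1)$-extensions \cite[Definition~3.4, Proposition~3.9]{EGV}.
\item[(E2)] Any split epimorphism between $(n-1)$-extensions is an $n$-extension \cite[Example~3.11]{EGV}.
\item[(E3)] If $f$ is an $n$-extension, then $Pf\colon Pf'\to Pf''$ is a split epimorphism of $(n-1)$-cubes \cite[proof of Proposition~5.6]{EGV}.
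\end{enumerate}
An \emph{$n$-presentation} of $X$ is an $n$-extension with $f_{\set n}=X$ whose other vertices are all projective. Every object has one, for each $n$ \cite[Corollary~5.7]{EGV}.

\subsection{Precrossed modules}
A \emph{precrossed module} $X=(\partial\colon M\to G)$ consists of a group $G$, a $G$-group $M$ and a homomorphism $\partial$ such that $\partial({}^gm)=g\,\partial(m)\,g^{-1}$. We call $M$ its \emph{top group}. It is a \emph{crossed module} when all \emph{Peiffer elements}
\[
\langle m,m'\rangle=mm'm^{-1}({}^{\partial m}m')^{-1}
\]
are trivial. For $G$-invariant normal subgroups $K$, $L$ of $M$, the \emph{Peiffer commutator} $\langle K,L\rangle$ is the normal subgroup of $KL$ generated by the $\langle k,l\rangle$ and $\langle l,k\rangle$ with $k\in K$, $l\in L$. Unless stated otherwise, $I$ will be the reflector
\[
I\colon\PXM\to\XM,\qquad IX=(M/\langle M,M\rangle\to G).
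\]

We identify $X$ with a reflexive graph of groups
\[
d,c\colon X^1\to X^0,\qquad e\colon X^0\to X^1,\qquad de=ce=1,
\]
by setting $X^0=G$, $X^1=M\rtimes G$, $d(m,g)=g$, $c(m,g)=\partial(m)g$ and $e(g)=(1,g)$. The crossed modules then correspond to the internal groupoids~\cite{Lod}, and $\Cok\partial$ is the coequalizer of $d$ and $c$. The group $X^1$ with the operations $ed$ and $ec$ exhibits $\PXM$ as a variety of $\Omega$-groups, of which $\XM$ is a subvariety.

As $X^0$ is a natural retract of $X^1$, both maps $(\PP X)^i\to X^i$ are weak equivalences. For $n\geq2$ the crossed module $H_nX$ therefore has a trivial acting group, and we identify it with its top group, which is abelian.

\begin{theorem}[{\cite[Theorem~9.6]{EGV}}]\label{Thm-EGV}
Let $n\geq 1$ and let $f$ be an $n$-presentation of a precrossed module $X$. Let $F$ be the top group of $f_\varnothing$ and $K_i$ the top group of the kernel of $f_\varnothing\to f_{\{i\}}$. Then, an empty intersection being read as $F$,
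\begin{equation}\label{Eq-Hopf}
H_{n+1}X\cong\frac{\langle F,F\rangle\cap\bigcap_{i\in\set n}K_i}{\prod_{S\subseteq\set n}\bigl\langle\bigcap_{i\in S}K_i,\ \bigcap_{i\notin S}K_i\bigr\rangle}.
\end{equation}
\end{theorem}

\begin{notation}\label{Not-X}
For group homomorphisms $\alpha,\beta\colon A\to G$, let $X(\alpha,\beta)$ be the reflexive graph $A*G\rightrightarrows G$ in which $e$ is the inclusion, $d|_A=\alpha$ and $c|_A=\beta$. When $\alpha$ is trivial we write $X(\beta)$.
\end{notation}

If $A$ is the free group on a set $\Lambda$, and $\iota_1,\iota_2\colon A\to A*A$ are the two inclusions, then a morphism $X(\iota_1,\iota_2)\to X$ amounts to a map $\Lambda\to X^1$. Hence $X(\iota_1,\iota_2)$ is the free object of $\PXM$ on $\Lambda$.

\begin{lemma}\label{Lem-Free}
If $X$ is a free object of $\PXM$, then the boundary map of $IX$ is injective.
\end{lemma}

\begin{proof}
Let $X$ be free on $\Lambda$, so that $X^0$ is the free group on the elements $dx$ and $cx$ with $x\in\Lambda$. Define a homomorphism $h\colon X^0\to(IX)^1$ by $h(dx)=e(dx)$ and $h(cx)=x$. Then $ch=1$, so for each arrow $a$ of the groupoid $IX$ the composite $a\circ h(da)$ is defined. We claim that
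\[
a\circ h(da)=h(ca).
\]
Composition in an internal groupoid is a homomorphism, so both sides are homomorphisms in $a$. They agree on $\Lambda$ and on the identity arrows, and these generate $(IX)^1$. This proves the claim. Thus $a=h(ca)\circ h(da)^{-1}$ is determined by its source and target, which means that the boundary map is injective.
\end{proof}

\section{The space of a precrossed module}

Here we introduce $\Sp X$ and compare it with the usual classifying space of the crossed module $IX$.

\subsection{Realization of reflexive graphs}
The \emph{realization} of a reflexive graph $Y$ of pointed spaces is the pushout
\begin{equation}\label{Eq-Pushout}
\vcenter{\xymatrix{(Y^1\times\partial\Delta[1])\cup(eY^0\times\Delta[1])\ar[r]\ar[d]&Y^0\ar[d]\\
Y^1\times\Delta[1]\ar[r]&RY,}}
\end{equation}
where the upper map sends $(y,0)$ to $dy$, $(y,1)$ to $cy$ and $(ey,t)$ to $y$. The functor $R$ commutes with diagonals, and it is left adjoint to
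\[
Z\longmapsto\Path Z=(Z^{\Delta[1]}\rightrightarrows Z).
\]
A map of spaces is called \emph{acyclic} when it induces isomorphisms in homology for every local system on its codomain.

\begin{lemma}\label{Lem-R}
Let $Y$ be a reflexive graph of pointed spaces.
\begin{enumerate}
\item If both components of $Y'\to Y$ are weak equivalences, or if both are acyclic, then the same holds for $RY'\to RY$.
\item $RY/Y^0$ is the reduced suspension of $Y^1/eY^0$.
\item If $Y^0$ and $Y^1$ are connected, then so is $RY$, and $\pi_1RY$ is the coequalizer of $\pi_1Y^1\rightrightarrows\pi_1Y^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left hand map in~\eqref{Eq-Pushout} is injective, and its domain consists of $Y^1\times\partial\Delta[1]$ and $Y^0\times\Delta[1]$ glued along $Y^0\times\partial\Delta[1]$. Applying to these two pushouts the gluing lemma or the Mayer--Vietoris sequence gives (1), and applying van Kampen's theorem gives (3). For (2), compare the cofibres of the two vertical maps.
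\end{proof}

\begin{definition}
The \emph{space} of a precrossed module $X$ is
\[
\Sp X=R(BX^1\rightrightarrows BX^0).
\]
\end{definition}

\begin{remark}
The left adjoint of truncation turns $X$ into a simplicial group, the universal simplicial envelope of~\cite{Mos}. In degree $q$ this is the free product of $q$ copies of $X^1$ amalgamated along $X^0$. Since $B$ sends such amalgams to homotopy colimits, the classifying space of the envelope is weakly equivalent to $\Sp X$. We shall not use this.
\end{remark}

\begin{lemma}\label{Lem-Cylinder}
The space $\Sp X(\alpha,\beta)$ is weakly equivalent to $BG$ with a reduced cylinder on $BA$ attached along $B\alpha$ and $B\beta$. In particular, $\Sp X(\beta)$ is weakly equivalent to the mapping cone of $B\beta$.
\end{lemma}

\begin{proof}
The space described is $R(BA\vee BG\rightrightarrows BG)$, and the map $BA\vee BG\to B(A*G)$ is a weak equivalence. Now use Lemma~\ref{Lem-R}(1).
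\end{proof}

\subsection{Classifying spaces of crossed modules}
The nerve $\Ner C$ of a crossed module $C=(M\to G)$, viewed as a groupoid, is a simplicial group with $\pi_0=\Cok\partial$, with $\pi_1=\Ker\partial$, and with no other homotopy. Its set of $q$-simplices is $M^q\times G$, so $\Ner$ preserves short exact sequences. The \emph{classifying space} of $C$ is $\BB C=|B\Ner C|$.

The diagonal of a simplicial space $W$ is the coend of the spaces $W_q\times\Delta[q]$, hence receives a natural map from $R(W_1\rightrightarrows W_0)$. Taking $W=B\Ner IX$ and composing with the map induced by the unit $X\to IX$, we get a natural map
\[
\kappa_X\colon\Sp X\to\BB IX .
\]

\begin{proposition}\label{Prop-Free}
If $X$ is a free object of $\PXM$, then $\kappa_X$ is a weak equivalence.
\end{proposition}

\begin{proof}
Write $X=X(\iota_1,\iota_2)$ with $\iota_1,\iota_2\colon A\to A*A$. The fold map identifies $\Cok\partial$ with $A$. By Lemma~\ref{Lem-Free}, the canonical map $\BB IX\to BA$ is a weak equivalence. By Lemma~\ref{Lem-R}(1), so is
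\[
R(BA\vee BA\vee BA\rightrightarrows BA\vee BA)\to\Sp X .
\]
The domain of this last map is the reduced cylinder on $BA$, and its composite with $\Sp X\to\BB IX\to BA$ is the projection of the cylinder. The result follows.
\end{proof}

\begin{lemma}\label{Lem-Shift}
Let $C=(M\to G)$ be a simplicial crossed module with $G$ homotopy discrete. Then $\pi_1|\BB C|$ and $\pi_2|\BB C|$ are the cokernel and the kernel of $\pi_0M\to\pi_0G$, and
\[
\pi_{j+2}|\BB C|\cong\pi_jM\qquad\text{for $j\geq1$,}
\]
naturally in $C$.
\end{lemma}

\begin{proof}
By the Peiffer identity, $1_M$ and $c\colon M\rtimes G\to G$ define a morphism from the inclusion crossed module $M\to M\rtimes G$ to $C$. By the same identity, $m\mapsto(m^{-1},\partial m)$ is an isomorphism $M\to\Ker c$. We obtain a short exact sequence of simplicial crossed modules
\[
1\to(1\to M)\to(M\to M\rtimes G)\to C\to1 .
\]
Apply $|\Ner(\cdot)|$. The first term becomes $M$, the second maps to $G$ by a weak equivalence induced by $d$, and the composite $M\to G$ is $\partial$. Hence there is a natural exact sequence
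\[
\cdots\to\pi_{j+1}G\to\pi_{j+1}|\Ner C|\to\pi_jM\to\pi_jG\to\cdots\to\pi_0|\Ner C|\to1 .
\]
It remains to note that $\pi_{j+1}|\BB C|\cong\pi_j|\Ner C|$.
\end{proof}

\section{Homology as homotopy}

The functor $\Sp$ takes resolutions to weak equivalences, and on free objects it agrees with $\BB I$. Together these facts determine the derived functors of $I$.

\begin{theorem}\label{Thm-Comparison}
For every precrossed module $X=(M\to G)$ there are natural weak equivalences
\[
\Sp X\longleftarrow|\Sp\PP X|\longrightarrow|\BB I\PP X| .
\]
Consequently $\pi_1\Sp X$ and $\pi_2\Sp X$ are naturally the cokernel and the kernel of the crossed module $H_1X=(M/\langle M,M\rangle\to G)$, and there are natural isomorphisms
\[
H_nX\cong\pi_{n+1}\Sp X\qquad\text{for all $n\geq2$.}
\]
\end{theorem}

\begin{proof}
Since $R$ commutes with diagonals, the left hand map is obtained by applying $R$ to the maps $|B(\PP X)^i|\to BX^i$ for $i=0,1$. These are weak equivalences, so Lemma~\ref{Lem-R}(1) applies. The right hand map is the diagonal of the maps $\kappa_{P^{k+1}X}$, each of which is a weak equivalence by Proposition~\ref{Prop-Free}. The acting group of $I\PP X$ is $(\PP X)^0$, which is homotopy discrete. The remaining statements are thus Lemma~\ref{Lem-Shift} for $C=I\PP X$.
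\end{proof}

\begin{definition}
A morphism of precrossed modules is a \emph{homology equivalence} when it induces isomorphisms on the kernel and the cokernel of $H_1$, and on $H_n$ for every $n\geq2$.
\end{definition}

\begin{corollary}\label{Cor-Equivalences}
A morphism $u$ of precrossed modules is a homology equivalence if and only if $\Sp u$ is a weak equivalence.\qed
\end{corollary}

\section{The Hopf formulae for an arbitrary space}

Let $\Spc$ be the category of pointed connected spaces. We are going to construct a homotopy inverse to $\Sp\colon\PXM\to\Spc$, using the following result.

\begin{theorem}[Kan--Thurston~\cite{KT}]\label{Thm-KT}
There are a functor $T\colon\Spc\to\Spc$ and a natural fibration $t\colon TZ\to Z$ such that $TZ$ is aspherical, and $t$ is acyclic and surjective on fundamental groups.
\end{theorem}

The fibre $UZ$ of $t$ is connected and, being the fibre of an acyclic map, has the integral homology of a point. Put $AZ=TUZ$, and let $a\colon AZ\to UZ\to TZ$ be the evident map. Then $AZ$ is aspherical with the homology of a point, $ta$ is constant, and the image of $\pi_1a$ is the kernel of $\pi_1t$.

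Given a reflexive graph $Y$ in $\Spc$, define a new one by
\[
\widehat Y=(TY^1\vee AY^0\rightrightarrows TY^0),
\]
with source map $(Td,*)$, target map $(Tc,a)$ and section $Te$. There is a natural morphism $\widehat Y\to Y$, equal to $t$ on $TY^0$ and $TY^1$ and constant on $AY^0$.

\begin{lemma}\label{Lem-Hat}
The map $R\widehat Y\to RY$ is a weak equivalence.
\end{lemma}

\begin{proof}
A local system on $Y^1$ pulls back to a constant one on $AY^0$, and this space has the homology of a point. So both components of $\widehat Y\to Y$ are acyclic, and $R\widehat Y\to RY$ is acyclic by Lemma~\ref{Lem-R}(1).

By Lemma~\ref{Lem-R}(3), the group $\pi_1R\widehat Y$ arises from $\pi_1TY^0$ by killing the image of $\pi_1a$ and then coequalizing the two maps from $\pi_1TY^1$. The first step produces $\pi_1Y^0$. As $\pi_1TY^1\to\pi_1Y^1$ is onto, the second produces $\pi_1RY$. An acyclic map of connected spaces which is bijective on $\pi_1$ is a homology isomorphism on universal covers, hence a weak equivalence.
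\end{proof}

Let $\Phi Y$ be the precrossed module $\pi_1\widehat Y^1\rightrightarrows\pi_1\widehat Y^0$. For an aspherical $W$ in $\Spc$, both $W$ and $B\pi_1W$ map by natural weak equivalences to the nerve of the fundamental groupoid of $W$. The components of $\widehat Y$ are aspherical, so Lemmas~\ref{Lem-R}(1) and~\ref{Lem-Hat} provide a chain of natural weak equivalences
\begin{equation}\label{Eq-Phi}
\Sp\Phi Y\simeq R\widehat Y\simeq RY .
\end{equation}
Define $\Psi\colon\Spc\to\PXM$ by $\Psi Z=\Phi\Path Z$.

\begin{theorem}\label{Thm-Equivalence}
The functor $\Sp$ sends homology equivalences to weak equivalences, and $\Psi$ sends weak equivalences to homology equivalences. There is a chain of natural weak equivalences between $\Sp\Psi Z$ and $Z$, and a chain of natural homology equivalences between $X$ and $\Psi\Sp X$.

Hence $\Sp$ induces an equivalence between the localization of $\PXM$ at the homology equivalences and the homotopy category of pointed connected spaces. The same holds for the simplicial localizations of~\cite{DK}.
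\end{theorem}

\begin{proof}
The inclusion $Z\to Z^{\Delta[1]}$ of the constant paths is a simplicial homotopy equivalence, and $R(Z\rightrightarrows Z)=Z$. By Lemma~\ref{Lem-R}(1), the counit $R\Path Z\to Z$ is therefore a weak equivalence. Together with~\eqref{Eq-Phi} this gives $\Sp\Psi Z\simeq Z$. The first sentence of the theorem now follows from Corollary~\ref{Cor-Equivalences}.

Next let $X$ be a precrossed module and put $Y=(BX^1\rightrightarrows BX^0)$. The morphism $\widehat Y\to Y$ and the unit $\eta\colon Y\to\Path RY$ induce natural morphisms
\[
X\longleftarrow\Phi Y\longrightarrow\Phi\Path RY=\Psi\Sp X .
\]
Up to the natural weak equivalences above, $\Sp$ takes the first of these to $R\widehat Y\to RY$ and the second to $R\eta$. The former is a weak equivalence by Lemma~\ref{Lem-Hat}. The latter is a section of the counit at $RY$, hence is a weak equivalence as well. By Corollary~\ref{Cor-Equivalences}, both morphisms are homology equivalences. The statements on localizations are formal consequences.
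\end{proof}

Call $X$ a \emph{model} of $Z$ when $\Sp X\simeq Z$. By the theorem, every pointed connected space has a model, unique up to a chain of homology equivalences. A smaller model than $\Psi Z$ is $\Phi(Z\rightrightarrows Z)=X(\pi_1a)$. Combining Theorems~\ref{Thm-EGV} and~\ref{Thm-Comparison} gives the formula announced in the introduction.

\begin{corollary}\label{Cor-Hopf}
Let $Z$ be a pointed connected space and $X$ a model of $Z$. For every $n\geq1$ and every $n$-presentation $f$ of $X$, the right hand side of~\eqref{Eq-Hopf} is isomorphic to $\pi_{n+2}Z$.\qed
\end{corollary}

\section{Galois groupoids and Postnikov sections}

In categorical Galois theory, the Galois group is part of a Galois groupoid, which is the reflection of a kernel pair. We now show that the $n$-fold version of this groupoid retains the Postnikov invariants. Up to and including Proposition~\ref{Prop-Truncation}, $\Ac$ is any variety of $\Omega$-groups and $I$ is the reflector onto any subvariety.

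\subsection{Multisimplicial groups}
For a simplicial group $Y$ put $N_pY=\bigcap_{i<p}\Ker d_i$. Performing this in each direction of an $n$-fold simplicial group gives its \emph{normalization} $(N_{\mathbf p}Y)_{\mathbf p\in\mathbb N^n}$.

\begin{lemma}\label{Lem-Normalization}
\begin{enumerate}
\item A morphism of multisimplicial groups which is bijective on normalizations is bijective.
\item Taking $\pi_j$ in one direction commutes with normalization in the others.
\item Let $Y$ be an $n$-fold simplicial group with $N_{\mathbf p}Y=1$ for $\mathbf p\notin\{0,1\}^n$. Then $Y$ is the nerve of an $n$-fold groupoid, and $\pi_j|Y|=1$ for $j>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a simplicial group put $Y_p^{(k)}=\bigcap_{i<k}\Ker(d_i\colon Y_p\to Y_{p-1})$, so that $Y_p^{(0)}=Y_p$ and $Y_p^{(p)}=N_pY$. For $k<p$ there is a natural exact sequence
\[
1\to Y_p^{(k+1)}\to Y_p^{(k)}\xrightarrow{d_k}Y_{p-1}^{(k)}\to1,
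\]
split by $s_k$. This gives (1), one direction at a time. It also gives (2), because each $\pi_j$ preserves split short exact sequences.

In the situation of (3), it follows from (1) that in each single direction $N_pY$ is trivial for $p\geq2$. A simplicial group with this property is the nerve of a groupoid~\cite{Lod}, whence the first claim. Moreover, in the last direction only $\pi_0Y$ and $\pi_1Y$ can be non-trivial. By (2), these are $(n-1)$-fold simplicial groups which again satisfy the hypothesis. The second claim follows by induction from Quillen's spectral sequence $E^2_{ij}=\pi_i\pi_jW\Rightarrow\pi_{i+j}|W|$ of a bisimplicial group $W$~\cite{Qui66}.
\end{proof}

\subsection{\v Cech nerves}
The \emph{\v Cech nerve} $\Cech f$ of an $n$-cube is an $n$-fold simplicial object. For $n=0$ it is $f$ itself. For $f\colon f'\to f''$, the object $(\Cech f)_{\mathbf p,q}$ is the $(q+1)$-fold fibre power of $(\Cech f')_{\mathbf p}$ over $(\Cech f'')_{\mathbf p}$. There are augmentations $\Cech f\to\Cech f''\to\dots\to f_{\set n}$.

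For disjoint subsets $S$ and $V$ of $\set n$, write
\[
K_S^V(f)=\bigcap_{i\in S}\Ker(f_V\to f_{V\cup\{i\}}),\qquad K_\varnothing^V(f)=f_V .
\]
The normalization of the nerve of a kernel pair consists of the domain in degree $0$ and the kernel in degree $1$. Since limits commute with each other,
\begin{equation}\label{Eq-Normal}
N_{\mathbf p}\Cech f\cong\begin{cases}K_S^\varnothing(f)&\text{if $\mathbf p$ is the characteristic function of $S\subseteq\set n$,}\\1&\text{if $\mathbf p\notin\{0,1\}^n$.}\end{cases}
\end{equation}

\begin{lemma}\label{Lem-Kernels}
If $f$ is an $n$-extension and $i\notin S\cup V$, then the sequence
\[
1\to K_{S\cup\{i\}}^V(f)\to K_S^V(f)\to K_S^{V\cup\{i\}}(f)\to1
\]
is exact.
\end{lemma}

\begin{proof}
We argue by induction on $n$. If $i\neq n$, this is a sequence of the same kind for $\Ker f$, for $f''$ or for $f'$, according as $n$ lies in $S$, in $V$ or in neither. These cubes are $(n-1)$-extensions by (E1). For $i=n$ we use a second induction, on the size of $S$. The case $S=\varnothing$ is part of (E1). The step from $S$ to $S\cup\{j\}$ is the $3\times3$-Lemma, the three sequences in direction $j$ being exact by the first case.
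\end{proof}

Call an $n$-cube \emph{split} if $n=0$, or if it is a split epimorphism between split $(n-1)$-cubes. Every functor preserves split cubes, and they are extensions by (E2). By (E1), (E3) and induction, $Pf$ is split whenever $f$ is an extension.

\begin{lemma}\label{Lem-Split}
If $g$ is a split $n$-cube, then the canonical map $I\Cech g\to\Cech Ig$ is an isomorphism, and $|\Cech Ig|\to Ig_{\set n}$ is a weak equivalence.
\end{lemma}

\begin{proof}
The reflector $I$ preserves pullbacks of split epimorphisms along surjections \cite[Lemma~4.4]{EGV}. Hence it preserves the fibre powers of the split epimorphisms $(\Cech g')_{\mathbf p}\to(\Cech g'')_{\mathbf p}$, and the first claim follows by induction. The nerve of the kernel pair of a surjection is weakly equivalent to its codomain. So $|\Cech Ig|\to|\Cech Ig''|$ is a weak equivalence, and the second claim follows by induction too.
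\end{proof}

\begin{definition}
The \emph{Galois groupoid} of an $n$-presentation $f$ is the $n$-fold simplicial object $\Gal(f)=I\Cech f$.
\end{definition}

\begin{proposition}\label{Prop-Truncation}
Let $f$ be an $n$-presentation of $X$. Then $\Gal(f)$ is the nerve of an $n$-fold groupoid, and $\pi_j|\Gal(f)|$ is trivial for $j>n$. Of the two augmentations
\[
I\PP X\longleftarrow|I\Cech\PP f|\longrightarrow|\Gal(f)|,
\]
the first is a weak equivalence, and the second is bijective on $\pi_j$ for $j\leq n$.
\end{proposition}

\begin{proof}
In each simplicial degree, $\PP f$ is a split cube. By Lemma~\ref{Lem-Split}, the first augmentation is a weak equivalence and $I\Cech\PP f\cong\Cech I\PP f$. Write $W$ for this $(n+1)$-fold simplicial object, and $\pi_j^{\PP}$ for homotopy in the direction of the resolution. Lemma~\ref{Lem-Kernels} applies to $f$, and degreewise to $\PP f$ and $I\PP f$.

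We first compute $\pi_0^{\PP}W$. The map $K_S^V(\PP f)\to K_S^V(f)$ is a weak equivalence when $S=\varnothing$. By Lemma~\ref{Lem-Kernels} and induction on the size of $S$, it is one for all $S$. In view of~\eqref{Eq-Normal} and Lemma~\ref{Lem-Normalization}(1),(2), the map $\pi_0^{\PP}\Cech\PP f\to\Cech f$ is an isomorphism. As $I$ commutes with $\pi_0$, we get
\[
\pi_0^{\PP}W\cong\Gal(f).
\]
By~\eqref{Eq-Normal} and Lemma~\ref{Lem-Normalization}(2), the normalization of $\pi_j^{\PP}W$ is concentrated in $\{0,1\}^n$, where it consists of the groups $\pi_jK_S^\varnothing(I\PP f)$. Taking $j=0$, Lemma~\ref{Lem-Normalization}(3) yields the two assertions about $\Gal(f)$.

Now let $j\geq1$. If $V\neq\set n$ then $f_V$ is projective, so $K_\varnothing^V(I\PP f)=I\PP f_V$ is homotopy discrete. The kernel of a surjection between homotopy discrete simplicial groups is homotopy discrete. By Lemma~\ref{Lem-Kernels} and induction on the size of $S$, the simplicial group $K_S^V(I\PP f)$ is therefore homotopy discrete whenever $S\cup V\neq\set n$. Thus the normalization of the $n$-fold simplicial abelian group $\pi_j^{\PP}W$ is concentrated in the single multidegree $(1,\dots,1)$. By the Eilenberg--Zilber theorem, $\pi_i|\pi_j^{\PP}W|=0$ for $i\neq n$.

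In Quillen's spectral sequence $E^2_{ij}=\pi_i|\pi_j^{\PP}W|\Rightarrow\pi_{i+j}|W|$, every term with $j\geq1$ and $i+j\leq n$ is thus zero. Hence the edge map $\pi_m|W|\to\pi_m|\Gal(f)|$ is bijective for $m\leq n$.
\end{proof}

We return to precrossed modules. Here $\Gal(f)$ is an $n$-fold groupoid in crossed modules, that is, a $\mathrm{cat}^{n+1}$-group in the sense of~\cite{Lod}, with classifying space $|\BB\Gal(f)|$.

\begin{theorem}\label{Thm-Postnikov}
Let $X$ be a model of a pointed connected space $Z$, and let $f$ be an $n$-presentation of $X$, with $n\geq0$. Then $|\BB\Gal(f)|$ is the $(n+2)$-nd Postnikov section of $Z$. If $n\geq1$, then the augmentation $\Gal(f)\to\Gal(f'')$ induces the projection onto the $(n+1)$-st Postnikov section.
\end{theorem}

\begin{proof}
Theorem~\ref{Thm-Comparison} and Proposition~\ref{Prop-Truncation} provide
\[
Z\simeq\Sp X\simeq|\BB I\PP X|\xleftarrow{\ \simeq\ }|\BB I\Cech\PP f|\longrightarrow|\BB\Gal(f)| .
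\]
The underlying simplicial set of a simplicial crossed module is the product of its top group and its acting group, so Proposition~\ref{Prop-Truncation} holds for these two separately. The acting group of $I\PP X$ is homotopy discrete. Hence so are those of $|I\Cech\PP f|$ and $|\Gal(f)|$, and Lemma~\ref{Lem-Shift} applies to all three. It shows that the last map is bijective on $\pi_j$ for $j\leq n+2$, and that its codomain has no homotopy above that degree. Finally, $f''$ is an $(n-1)$-presentation of $X$, and the maps displayed for $f$ and for $f''$ commute with the augmentations.
\end{proof}

\section{Finite precrossed modules}

Theorem~\ref{Thm-Comparison} also transports information from topology to algebra. For a space $Z$ and a prime $p$, put $h(Z,t)=\sum_i\dim H_i(Z;\Fp)\,t^i$. We use two classical estimates for $t$ increasing to $1$, where $\asymp$ means that the ratio stays between two positive constants.
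\begin{enumerate}
\item[(Q)] If $G$ is a finite group and $r$ is the largest rank of an elementary abelian $p$-subgroup of $G$, then $h(BG,t)\asymp(1-t)^{-r}$ (Quillen~\cite{Qui71}).
\item[(S)] If $A$ is a non-trivial finite abelian $p$-group and $m\geq1$, then $\log h(K(A,m),t)\asymp|\log(1-t)|^m$ (Serre~\cite{Ser} for $p=2$, Umeda~\cite{Ume} for odd $p$).
\end{enumerate}
The last step of the proof below is Serre's method for showing that a finite complex has infinitely many non-zero homotopy groups.

\begin{theorem}\label{Thm-Finite}
Let $X=(M\to G)$ be a precrossed module with $M$ finite. Then $H_nX$ is finite for every $n\geq2$. A prime which does not divide the order of $M$ divides the order of none of these groups. A prime which does divide it divides the order of infinitely many of them.
\end{theorem}

\begin{proof}
Put $\pi=\Cok\partial$. The natural map $\Sp X\to B\pi$ is bijective on fundamental groups. Pulling back the universal cover of $B\pi$ preserves the pushout~\eqref{Eq-Pushout}, and replaces each $BX^i$ by a space weakly equivalent to $B\Ker(X^i\to\pi)$. So the universal cover of $\Sp X$ is weakly equivalent to $\Sp(M\to\partial M)$. By Theorem~\ref{Thm-Comparison} we may thus assume that $\partial$ is onto. Then $\Sp X$ is simply connected, and $X^0$ and $X^1$ are finite groups whose orders involve only primes dividing that of $M$.

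By Lemma~\ref{Lem-R}(2) there is, for any constant coefficients, an exact sequence
\begin{equation}\label{Eq-LES}
\cdots\to\widetilde H_i(BX^0)\to\widetilde H_i(\Sp X)\to H_{i-1}(BX^1,BX^0)\to\widetilde H_{i-1}(BX^0)\to\cdots
\end{equation}
So the reduced integral homology groups of $\Sp X$ are finite and involve only those primes. By Serre's Hurewicz theorem modulo a class, the same is true of the homotopy groups. This proves the first two claims.

Now let $p$ divide the order of $M$, and let $r_i$ be the largest rank of an elementary abelian $p$-subgroup of $X^i$. Choose such a subgroup $E\leq X^0$ of rank $r_0$, and a Sylow $p$-subgroup $Q$ of $M\rtimes E$ which contains $E$. The normal subgroup $Q\cap M$ of $Q$ is non-trivial, so it contains an element of order $p$ which is central in $Q$. Hence $r_1>r_0$. Put $h_i=h(BX^i,t)$. Since $BX^0$ is a retract of $BX^1$, Sequence~\eqref{Eq-LES} shows that $h(\Sp X,t)$ differs from $t(h_1-h_0)$ by at most $h_0$ for $0<t<1$. By (Q),
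\begin{equation}\label{Eq-Growth}
h(\Sp X,t)\asymp(1-t)^{-r_1}.
\end{equation}
In particular, the $p$-localization $Z$ of $\Sp X$ is not contractible.

Suppose that $Z$ has a last non-trivial homotopy group $A=\pi_mZ$; here $m\geq2$. Let $Z'$ be the $(m-1)$-st Postnikov section of $Z$. The Serre spectral sequences of the fibre sequence $\Omega Z'\to K(A,m)\to Z$ and of the Postnikov tower of $\Omega Z'$ give
\[
h(K(A,m),t)\leq h(Z,t)\prod_{j=2}^{m-1}h(K(\pi_jZ,j-1),t).
\]
Take logarithms. By (S) and~\eqref{Eq-Growth}, the left hand side grows like $|\log(1-t)|^m$, and the right hand side at most like $|\log(1-t)|^{\max(1,m-2)}$. This is a contradiction, so infinitely many homotopy groups of $\Sp X$ have order divisible by $p$.
\end{proof}

\section{Examples}

We finish with some spaces which have simple explicit models. In each case, Corollary~\ref{Cor-Hopf} and Theorem~\ref{Thm-Postnikov} apply to every presentation of the model.

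\subsection{Suspensions and spheres}
For any group $M$, Lemma~\ref{Lem-R}(2) gives $\Sp(M\to1)=\Sigma BM$. Hence
\[
H_n(M\to1)\cong\pi_{n+1}\Sigma BM\qquad(n\geq2).
\]
For $M=\Z$ these are the homotopy groups of $S^2$. More generally, if $M$ has the integral homology of $S^k$, where $k\geq1$, then $M\to1$ is a model of $S^{k+1}$. Such groups exist for every $k$ by Theorem~\ref{Thm-KT}.

Let us check the case quoted in the introduction. The precrossed module $X(1_\Z)=(F\to\Z)$ represents the functor which takes the top group, so it is projective. It maps onto $\Z\to1$, with kernel $K=\Ker\partial$ on top groups. From $\langle z_i,z_i\rangle=z_iz_{i+1}^{-1}$ we get $\langle F,F\rangle=K$. As $F/K$ is cyclic, $[K,F]=[F,F]$. So $K/[K,F]$ is the augmentation ideal $J$ of the group ring of $\Z$. The group $K/\langle K,F\rangle$ is obtained from it by taking coinvariants, and equals $J/J^2\cong\Z$.

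\subsection{Two-dimensional complexes}
A group presentation determines a homomorphism $\beta$ from the free group on the relators to the free group on the generators. Then $X(\beta)$ is the precrossed module classically used to study identities among relations. By Lemma~\ref{Lem-Cylinder}, it is a model of the presentation complex $L$. In degree one, Theorem~\ref{Thm-Comparison} is Whitehead's description of $\pi_2L$ as the identities modulo the Peiffer identities. In higher degrees it reads
\[
H_nX(\beta)\cong\pi_{n+1}L\qquad(n\geq2).
\]
The universal cover of $L$ is homotopy equivalent to a wedge of $2$-spheres, so the presentation is aspherical precisely when $H_2X(\beta)=0$.

\subsection{Homotopy pushouts}
Let $G_1\leftarrow A\to G_2$ be any two homomorphisms, and let $\alpha,\beta\colon A\to G_1*G_2$ be the induced maps. By Lemma~\ref{Lem-Cylinder}, $X(\alpha,\beta)$ is a model of the homotopy pushout of $BG_1\leftarrow BA\to BG_2$. For surjective maps, Brown and Loday~\cite{BL} described the second and third homotopy groups of this space. Corollary~\ref{Cor-Hopf} describes all those from the third onwards, with no condition on the maps.

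\subsection{Algebraic $K$-theory and the stable stems}
Let $A$ be the group with a generator $x_w$ for each finite binary word $w$, subject to the relations $x_w=[x_{w0},x_{w1}]$. Groups of this kind were used to perform plus constructions in~\cite{BC}. The group $A$ is a sequential colimit of free groups along maps which vanish on $H_1$, so it has the homology of a point. Every element of the alternating group $\mathfrak A_5$ is a commutator, so there is a non-trivial homomorphism $A\to\mathfrak A_5$. It is onto, because its image is perfect.

Given $\mathfrak A_5\to G$, let $\beta_G\colon A\to G$ be the composite. The inclusion of $BG$ in the mapping cone of $B\beta_G$ is acyclic, and on fundamental groups it kills the normal closure of the image of $\mathfrak A_5$. By Lemma~\ref{Lem-Cylinder}, $X(\beta_G)$ is therefore a model of the plus construction of $BG$ with respect to this normal closure.

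For a ring $\Lambda$, map $\mathfrak A_5$ to $GL(\Lambda)$ by permutation matrices. The normal closure lies in the commutator subgroup $E(\Lambda)$. It contains the commutator $e_{13}(\lambda)e_{12}(-\lambda)$ of a $3$-cycle with $e_{12}(\lambda)$, and hence the commutator $e_{14}(\lambda)$ of that element with $e_{34}(1)$. So it equals $E(\Lambda)$. In the infinite symmetric group $\mathfrak S_\infty$, the normal closure of $\mathfrak A_5$ is the alternating group. Quillen's definition of $K$-theory and the Barratt--Priddy--Quillen theorem~\cite{BP} now give our last result.

\begin{theorem}
For every ring $\Lambda$ and every $n\geq1$,
\[
K_{n+2}(\Lambda)\cong H_{n+1}X(\beta_{GL(\Lambda)})\qquad\text{and}\qquad\pi^s_{n+2}\cong H_{n+1}X(\beta_{\mathfrak S_\infty}).
\]
In particular, these groups are given by the Hopf formula~\eqref{Eq-Hopf}.\qed
\end{theorem}

\end{document}
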